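# Optimal rates and confidence regions for single-index varying-coefficient models with arbitrary coefficient functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The index of a single-index varying-coefficient model can be estimated at rate $n^{-1/2}$ when the coefficient functions are smooth, and at rate $n^{-1}$ in threshold regression. We determine the minimax rate for a general class of coefficient functions, in every dimension $p$, up to a logarithmic factor in the sample size. Accuracy $\delta$ is attainable precisely when, in a one-dimensional white noise model, some estimator of the increments of the coefficient function at scale $\delta$ improves on the zero estimator by $p/n$. The rate is attained, under an unknown design, by the radius of a confidence region that has finite-sample coverage with no smoothness assumption on the coefficient functions. In contrast to both classical cases, not knowing these functions can cost a power of $n$. For smoothness exactly $s\in(0,1)$ and fixed $p$, the optimal exponent is $3/(4s+2)$ if $s\ge1/4$ and $2/(4s+1)$ if $s\le1/4$, against $1/(2s)$ when the functions are known.

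## 1. Introduction

This paper concerns the regression model
$$
Y=g_0^T(\beta_0^TX)Z+\varepsilon,\qquad E(\varepsilon\mid X,Z)=0. \tag{1.1}
$$
The covariates are $X\in R^p$, $p\ge2$, and $Z\in R^q$. The unit vector $\beta_0$ and the Borel function $g_0:R\to R^q$, called the link, are unknown. The sign of $\beta_0$ is not identified, so we measure error by the metric $d(b,\beta)=\{1-(b^T\beta)^2\}^{1/2}$.

Several familiar models have this form. The choice $Z\equiv1$ gives the single-index model (Härdle, Hall and Ichimura [6]), and a known $\beta_0$ gives the varying-coefficient model (Hastie and Tibshirani [8]). A step function $g_0$ gives threshold, or change-plane, regression (Chan [3], Lee, Liao, Seo and Shin [13]).

Inference for $\beta_0$ has developed separately for smooth and for discontinuous links. For smooth links, Xia and Li [24] obtained a root-$n$ estimator, and Xue and Wang [26] constructed empirical likelihood regions. Later refinements, such as [1, 25], also belong to root-$n$ theory. For a single jump the rate is $n^{-1}$ [3, 13], or $p/n$ up to a logarithm in growing dimension [19]. Hidalgo, Lee and Seo [9] give inference that is valid for both a jump and a kink, in a parametric model. Rough links are allowed by Lepski and Serdyukova [14], who estimate the regression function, and by Saidi and Kuchibhotla [21], who obtain nonparametric rates in a generalized model.

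In both classical cases, the rate is the one available when $g_0$ is known. That rate is governed by the $L^2$ modulus of continuity of $g_0$ (Ibragimov and Has'minskii [10]). It is natural to ask what governs the rate when $g_0$ is unknown, and whether a confidence region can achieve it without relying on assumptions about $g_0$ for its coverage.

We answer both questions. The modulus of the link must be replaced by the modulus of its posterior mean in Gaussian white noise, under a least favourable prior. For a class $\mathcal G$ of links, this defines a function $r_{\mathcal G}$, and the minimax accuracy $R_n(\mathcal G)$ satisfies
$$
\tfrac18\,r_{\mathcal G}(600n)\le R_n(\mathcal G)\le r_{\mathcal G}(n/\log^6n). \tag{1.2}
$$
No convexity or symmetry of $\mathcal G$ is needed, and $p$ may grow with $n$. The upper bound is the radius of a confidence region whose coverage holds whether or not $g_0\in\mathcal G$. Such honesty is therefore almost free for the index, although it is costly for the value of a regression function (Low [15]). Evaluating (1.2) gives new rates for links of fractional smoothness and for models with many thresholds.

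We know of no earlier characterization of this kind. The closest idea is due to Dalalyan, Golubev and Tsybakov [4]. They show that, in estimating the shift of a smooth signal, the second-order term of the risk is the risk of estimating its derivative. In (1.2) the analogous quantity acts at first order. Related information calculations for the delay between two Gaussian signals appear in [11, 12]. Asymptotic equivalence of regression and white noise is not available for rough functions [2], so our proofs instead transfer first and second moments between the two experiments.

The results have some limitations. They lose logarithmic factors, so they do not replace efficient methods for smooth links. The region uses a search whose cost is exponential in $p$. The lower bound uses two-valued responses, so it applies to (1.1) and need not be sharp in the submodel with errors independent of the covariates.

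Section 2 constructs the confidence region. Section 3 states the characterization, and Section 4 evaluates it for two families of links. All proofs are in the appendices.

## 2. Confidence regions for an arbitrary link

### 2.1. Methodology

Let $(Y_i,X_i,Z_i)$, $1\le i\le n$, be independent observations from (1.1), with $n\ge2$. Fix $\alpha\in(0,1)$, a number $\gamma\ge1$, and the constant $L\ge1$ of the conditions in Section 2.2.

A *frame* is a $p\times2$ matrix $P$ with orthonormal columns. Let $f_P$ be the density of $P^TX$, and put
$$
D_P(x)=f_P(x)E(ZZ^T\mid P^TX=x).
$$
For $\Psi:R^2\to R^q$ supported in $Q=[-1,1]^2$, define
$$
I_P(\Psi)=E\{\Psi^T(P^TX)D_P^{-1}(P^TX)ZY\}.
$$
If $\beta_0=Pe$ for some $e=(e_1,e_2)^T$, then (1.1) gives
$$
I_P(\Psi)=\int_Q\Psi^T(u,w)\,g_0(e_1u+e_2w)\,du\,dw. \tag{2.1}
$$

Write $\|\cdot\|$ for the Euclidean or Frobenius norm, $\|\cdot\|_2$ for the Lebesgue $L^2$ norm, and a dot for a derivative. A *weight* is a nonzero $C^2$ function $\Phi:R\to R^q$, supported in $[-1,1]$, with $\|\ddot\Phi\|_\infty\le n^\gamma\|\dot\Phi\|_2$. Fix a smooth probability density $\chi$ supported in $[-1,1]$, and set
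$$
A(P,\Phi)=I_P\{\dot\Phi(u)\chi(w)\},\qquad B(P,\Phi)=I_P\{\Phi(u)\dot\chi(w)\}.
$$
The function $(e_2\partial_u-e_1\partial_w)\{\Phi(u)\chi(w)\}$ integrates to zero along every line on which $e_1u+e_2w$ is constant. Hence (2.1) yields the estimating equation
$$
e_2A(P,\Phi)-e_1B(P,\Phi)=0\qquad\text{whenever }\beta_0=Pe. \tag{2.2}
$$
This is a weighted form of the average derivative identity (Härdle and Stoker [7]). It involves no derivative of $g_0$.

To estimate $I_P(\Psi)$ from a batch of $3N$ observations, split the batch into three equal parts. The histogram of one part takes the value
$$
(N|S|)^{-1}\sum_i Z_iZ_i^T1\{P^TX_i\in S\}
$$
on a cell $S$. Let $\hat D$ be the histogram of the first part on $\lceil N^{1/4}\rceil^2$ equal subsquares of $Q$, with its eigenvalues clipped to $[1/L,L^3]$. Let $\tilde D$ be the histogram of the second part on $\lceil N^{1/2}\rceil^2$ equal subsquares. Put $H=2\hat D^{-1}-\hat D^{-1}\tilde D\hat D^{-1}$ and, summing over the third part,
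$$
\hat I_P(\Psi)=\frac1N\sum_i\Psi^T(P^TX_i)H(P^TX_i)Z_iY_i. \tag{2.3}
$$

Take $\eta=n^{-12\gamma}$, and choose minimal $\eta$-nets of the unit sphere and of the set of frames. Write $\bar\beta$ and $\bar P$ for the nearest net points to $\beta$ and $P$, with ties broken by a fixed order. To each $\beta$ in the first net attach a list $\mathcal W(\beta)$ of at most $n^\gamma$ weights. The lists may depend in any way on the first $\lfloor n/2\rfloor$ observations and on auxiliary randomization.

From the remaining observations form $K=\lceil C_1p\log n\rceil$ batches of size $3N$, where $N=\lfloor n/(6K)\rfloor$. Let $\hat A(P,\Phi)$ and $\hat B(P,\Phi)$ be the medians over batches of the estimates (2.3) of $A(\bar P,\Phi)$ and $B(\bar P,\Phi)$. Medians supply exponential tail bounds [20], which is why we use them in place of an empirical likelihood ratio. Put $\tau=C_2N^{-1/2}$.

The confidence region $\mathcal R$ is of Fieller's type [5]. It consists of the unit vectors $b$ such that
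$$
|e_2\hat A(P,\Phi)-e_1\hat B(P,\Phi)|\le\tau\{|e_2|\,\|\dot\Phi\|_2+\|\Phi\|_2\} \tag{2.4}
$$
for every representation $b=Pe$ and every $\Phi\in\mathcal W(\bar\beta)$, where $\beta$ is the first column of $P$. If $N=0$, we let $\mathcal R$ be the whole sphere and put $\tau=\infty$.

### 2.2. Finite-sample properties

We impose two conditions.

**(C1)** $\|Z\|\le L$, and $E|a^TX|\le L$ for every unit vector $a$. For every frame $P$, we have $f_P\le L$. On $[-2,2]^2$, the functions $f_P$ and $D_P$ are $L$-Lipschitz and the eigenvalues of $D_P$ are at least $1/L$.

**(C2)** $E(e^{|Y|/L}\mid X,Z)\le2$.

**Remark 1.** Condition (C1) is a bivariate version, after centring and scaling, of the design conditions in [26]. It holds with $L$ free of $p$ if, for example, $X$ is standard normal and $Z$ is bounded, independent of $X$ and has a nonsingular second moment matrix. An unbounded $Z$ can be made bounded by dividing $(Y,Z)$ by $1+\|Z\|$, which preserves (1.1). Theorem 1 uses (C2) only through a bound on $E(Y^2\mid X,Z)$. No continuity or identification condition is placed on $g_0$.

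For $\delta>0$, write
$$
|\Phi|_\delta^2=\|\dot\Phi\|_2^2+\delta^{-2}\|\Phi\|_2^2,\qquad \operatorname{rad}(\mathcal R)=\sup_{b\in\mathcal R}d(b,\beta_0).
$$

**Theorem 1.** *Assume (C1) and (C2). The constants $C_1,C_2$ can be chosen, depending only on $(q,L,\alpha,\gamma)$, so that the following statements hold together with probability at least $1-\alpha/2$.*

*(a) $\beta_0\in\mathcal R$.*

*(b) For every $\delta>0$, if some $\Phi\in\mathcal W(\bar\beta_0)$ satisfies $|\int g_0^T\dot\Phi|\ge4\tau|\Phi|_\delta$, then $\operatorname{rad}(\mathcal R)\le\delta$.*

A single fixed list already recovers both classical rates, up to logarithms. Let $\varphi$ be the cubic B-spline. Take $\gamma=2$, and let every list consist of the functions $\varphi(2^ju-k)v$ supported in $[-1,1]$, where $j,k$ are integers, $1\le2^j\le n$, and $v$ is a coordinate vector of $R^q$.

**Corollary 1.** *Assume (C1) and (C2), fix $g_0$, and let $p\log n/n\to0$. For large $n$, the following bounds hold with probability at least $1-\alpha$. If $g_0$ is not almost everywhere constant on $(-1,1)$, then $\operatorname{rad}(\mathcal R)=O\{(p\log n/n)^{1/2}\}$. If $g_0$ has a jump in $(-1,1)$ and is Lipschitz on each side of it, then $\operatorname{rad}(\mathcal R)=O(p\log n/n)$.*

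## 3. The minimax rate

Let $\mathcal G$ be a nonempty class of links, which may depend on $n$ and $p$. We use the following conditions.

**(C3)** Each $g\in\mathcal G$ satisfies $\|g(u)\|\le1$ and is constant on $(-\infty,-1/2)$ and on $(1/2,\infty)$.

**(C4)** Each $g\in\mathcal G$ satisfies $\|g(\cdot+h)-g\|_2\le n^{-4}$ for $|h|\le n^{-L}$.

**Remark 2.** Condition (C3) confines the variation of the link to the region where (C1) controls the design. It plays the role of the trimming function in [26]. Condition (C4) only excludes oscillation at scales finer than every power of $n$. It holds for large $L$ and $n$ if $\|g(\cdot+h)-g\|_2\le M|h|^s$ for some $s>0$, however small.

For $0<\delta\le1$, define the modulus
$$
\omega_\delta^2(g)=\inf_h\{\|g-h\|_2^2+\delta^2\|\dot h\|_2^2\}, \tag{3.1}
$$
where $h$ ranges over absolutely continuous functions. It is equivalent to the average of $\|g(\cdot+t)-g\|_2^2$ over $0<t<\delta$. Consider the white noise model
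$$
d\xi(u)=g(u)\,du+\nu^{-1/2}\,d\mathbb B(u),\qquad -1\le u\le1, \tag{3.2}
$$
where $\mathbb B$ is a standard Brownian motion in $R^q$. Given a prior $\Pi$ on $\mathcal G$, let $\bar g_\nu=E(g\mid\xi)$. Define
$$
V_\nu(\delta)=\inf_\Pi E\,\omega_\delta^2(\bar g_\nu),\qquad
r_{\mathcal G}(\nu)=\inf\{\delta\in(0,1]:\nu V_\nu(\delta)\ge p\}, \tag{3.3}
$$
with $r_{\mathcal G}(\nu)=1$ if the set is empty.

The quantity $E\omega_\delta^2(\bar g_\nu)$ equals $E\omega_\delta^2(g)-E\omega_\delta^2(g-\bar g_\nu)$. It is the amount by which the best estimator improves on the zero estimator. For a known link, $V_\nu(\delta)=\omega_\delta^2(g)$. If that link is smooth, then $\nu V_\nu(\delta)\sim\nu\delta^2\|\dot g\|_2^2$ as $\delta\to0$, which is the usual information calculation.

Let $R_n(\mathcal G)$ be the infimum of the $\delta$ for which some, possibly randomized, estimator satisfies
$$
\Pr\{d(\hat\beta,\beta_0)>\delta\}\le1/4
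$$
under every law obeying (1.1), (C1) and (C2) with $g_0\in\mathcal G$.

**Theorem 2.** *Assume (C3), and let $L$ exceed a constant depending only on $q$. For all $n\ge2$ and $p\ge2$,*
$$
R_n(\mathcal G)\ge r_{\mathcal G}(600n)/8.
$$
*This remains true if it is known that $X\sim N(0,I_p)$, that $Z$ is independent of $X$ and uniform on the coordinate vectors, and that $Y\in\{-2,2\}$.*

The converse holds under an unknown design, for a confidence region, and for many classes at once.

**Theorem 3.** *There are constants $\gamma$ and $n_0$, depending only on $(q,L,\alpha)$, with the following property. Let $n\ge n_0$ and $p\ge2$, and take any collection of at most $n^L$ classes satisfying (C3) and (C4). The lists can be chosen so that, under (C1) and (C2),*

*(a) $\Pr(\beta_0\in\mathcal R)\ge1-\alpha$ for every $g_0$;*

*(b) if $g_0$ belongs to a class $\mathcal G$ in the collection, then*
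$$
\Pr\{\beta_0\in\mathcal R,\ \operatorname{rad}(\mathcal R)\le r_{\mathcal G}(n/\log^6n)\}\ge1-\alpha.
$$

The region is semialgebraic in finitely many statistics, so a point of it can be selected measurably. Taking $\alpha=1/4$ proves (1.2).

## 4. Explicit rates

By (1.2), finding a minimax rate is now a calculation in the one-dimensional model (3.2). In this section $q=1$.

### 4.1. Fractional smoothness

For $0<s<1$, let $\mathcal H_s$ consist of the functions that vanish outside $[-1/2,1/2]$, are bounded by one, and satisfy
$$
M^{-1}\delta^s\le\omega_\delta(g)\le M\delta^s,\qquad0<\delta\le1.
$$
Here $M$ is a sufficiently large constant. For each known $g\in\mathcal H_s$ and $\nu\ge p$, (3.3) gives $r_{\{g\}}(\nu)\asymp(p/\nu)^{1/(2s)}$.

**Theorem 4.** *For $\nu\ge p$, with constants depending only on $(s,M)$,*
$$
r_{\mathcal H_s}(\nu)\asymp
\begin{cases}
(p/\nu)^{1/(2s)}+p^{1/2}\nu^{-3/(4s+2)},&1/4<s<1,\\[2pt]
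(p/\nu)^{1/(2s)}+(p/\nu^2)^{1/(4s+1)},&0<s<1/4.
\end{cases}
$$
*At $s=1/4$ the two expressions agree, and they give $r_{\mathcal H_s}(\nu)$ within a factor of order $(\log\nu)^{1/2}$.*

Thus a rougher link makes the index easier to estimate. For fixed $p$ and $s<1/4$, the optimal error is smaller than $1/n$, the typical spacing of the index values. Up to logarithms, the known-link rate is attainable exactly when $p\gtrsim n^{1/(2s+1)}$.

### 4.2. Many thresholds

For $0<a\le1$, let $\mathcal S_{J,a}$ consist of the step functions bounded by one that have exactly $J$ jumps, each of size $\pm a$. The jumps lie in $[-1/2,1/2]$ and are at least $1/(2J)$ apart.

**Theorem 5.** *There are absolute constants $c,C,C'$ such that, if $\nu\ge2$ and $\nu a^2\ge C'(J+p)\log\nu$, then*
$$
c\rho\le r_{\mathcal S_{J,a}}(\nu)\le C\rho(\log\nu)^{1/2},\qquad
\rho=\frac1{\nu a^2}\Big\{\frac pJ+\Big(\frac pJ\Big)^{1/2}\Big\}.
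$$
*If $Ja\le1$, the same holds for the subclass of increasing functions. For each known $g\in\mathcal S_{J,a}$, we have $r_{\{g\}}(\nu)\asymp p/(\nu Ja^2)$.*

The price of an unknown link therefore appears even for monotone links. For fixed $p$, a staircase with $J=n^t$ steps of height $1/J$, where $t<1/3$, allows accuracy $J/n$ if it is known. If it is unknown, the optimal accuracy is $J^{3/2}/n$. Both statements hold up to logarithms.

## Appendices

Appendix A states four lemmas and proves the theorems. Appendix B proves the lemmas. Constants $c,C$ never depend on $n$ or $p$. In the proofs of Theorems 1–3 they do not depend on the link or its class either.

## Appendix A: Proofs of theorems

We first record some properties of the modulus. Let $g$ be bounded and constant on the two half-lines in (C3). Then $\dot g$ is a compactly supported distribution. Minimizing (3.1) frequency by frequency gives
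$$
\omega_\delta^2(g)=\frac1{2\pi}\int\frac{\|\mathcal F\dot g(t)\|^2}{t^2+\delta^{-2}}\,dt,
$$
where $\mathcal F$ is the Fourier transform. Hence $\omega_\delta$ is a Hilbert seminorm, $\omega_\delta(g)\to0$ as $\delta\to0$, and
$$
\omega_\delta\le\omega_{t\delta}\le t\omega_\delta\quad(t\ge1),\qquad
\|g(\cdot+h)-g\|_2^2\le(4+h^2/\delta^2)\,\omega_\delta^2(g). \tag{A.1}
$$

Let $\mathbb H$ be the Sobolev space with norm $|\cdot|_\delta$. Fix a smooth function $\zeta$ that equals one on $[-1/2,1/2]$ and is supported in $[-3/4,3/4]$. Put $\langle g,\Phi\rangle=\int g^T(\zeta\Phi)'$. This equals $\int g^T\dot\Phi$ when $\Phi$ has compact support. The Fourier formula gives
$$
\omega_\delta(g)=\sup\{\langle g,\Phi\rangle:\Phi\in\mathbb H,\ |\Phi|_\delta\le1\}. \tag{A.2}
$$

In (3.1), let $h$ join the two outer values of $g$ linearly across $[-1/2,1/2]$. This shows that $\omega_\delta(g)\le C\|g\|_{L^2[-1,1]}$, and that $\omega_\delta^2(g)\le8$ under (C3).

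The function $V_\nu(\delta)$ is nondecreasing in both arguments, and it is continuous in $\delta$ by (A.1). In (3.3) it suffices to use finitely supported priors. Indeed, a random element of $\mathcal G$ can be approximated, in mean $L^2[-1,1]$ distance, by one taking finitely many values in $\mathcal G$. This changes the bounded loss, and the law of $\xi$ in total variation, by arbitrarily little. It therefore changes the Bayes risk by arbitrarily little.

**Lemma 1.** *Under (C1) and (C2), for every frame $P$ and every square integrable $\Psi$ supported in $Q$,*
$$
E\{\hat I_P(\Psi)-I_P(\Psi)\}^2\le C\|\Psi\|_2^2/N.
$$

**Lemma 2.** *Assume (C1) and (C2). If $\Psi$ is $\ell$-Lipschitz on $R^2$ and supported in $Q$, and $\|P-P'\|\le1$, then*
$$
|I_P(\Psi)-I_{P'}(\Psi)|\le C\ell\|P-P'\|^{1/4}.
$$

The next lemma compares regression with white noise and needs no smoothness. Part (a) is in the spirit of the "less noisy" comparison of channels [16]. Part (b) uses the classical correspondence between Gaussian and Poisson exponential functionals; see [23].

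**Lemma 3.** *Let $g$ have a finitely supported prior on a class satisfying (C3). Let $\hat g$ be its posterior mean given $m$ conditionally independent triples $(U,Z,Y)$. Here $U$, $Z$ and $g$ are independent, and $Z$ is uniform on the coordinate vectors.*

*(a) If $U\sim N(0,1)$, and $Y=\pm2$ has conditional mean $Z^Tg(U)$, then*
$$
E\omega_\delta^2(\hat g)\le E\omega_\delta^2(\bar g_m).
$$

*(b) If $U$ is uniform on $[-1,1]$, and $Y=\pm1$ has conditional mean $\kappa Z^Tg(U)$ with $0<\kappa\le1$, then*
$$
E\omega_\delta^2(\hat g)\ge E\omega_\delta^2(\bar g_\nu)-8e^{-m/6},\qquad\nu=\kappa^2m/(4q).
$$

The last lemma is a case of the reverse hypercontractive inequality of Mossel, Oleszkiewicz and Sen [18]. We include a short proof.

**Lemma 4.** *Let $(O_i,O_i')$, $1\le i\le m$, be independent pairs. Suppose that the conditional law of $O_i'$ given $O_i$ is at least one half of its marginal law. Then, for every measurable set $\mathcal A$,*
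$$
E\log\Pr(O'\in\mathcal A\mid O)\ge2\log\Pr(O'\in\mathcal A).
$$

**Proof of Theorem 1.** Assume $N\ge1$, and condition on the lists. There are at most $(C/\eta)^{3p}n^\gamma\le e^{Cp\log n}$ pairs consisting of a net frame and a listed weight. Fix such a pair.

By Lemma 1, for large $C_2$, one batch estimates $A$ within $\tau\|\dot\Phi\|_2/2$ with probability at least $3/4$. It estimates $B$ within $\tau\|\Phi\|_2/2$ with probability at least $3/4$. By Hoeffding's inequality, each median violates its bound with probability at most $e^{-K/8}$. For large $C_1$, all the medians satisfy their bounds with probability at least $1-\alpha/2$.

Integration by parts gives $\|\dot\Phi\|_2^2\le\|\Phi\|_2\|\ddot\Phi\|_2$, so every weight has $\|\dot\Phi\|_2\le2n^\gamma\|\Phi\|_2$. The functions defining $A$ and $B$ therefore have Lipschitz constants at most $Cn^\gamma\|\dot\Phi\|_2$ and $Cn^{2\gamma}\|\Phi\|_2$. Since $\eta^{1/4}=n^{-3\gamma}$, Lemma 2 shows that, on the same event,
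$$
|\hat A-A|(P,\Phi)\le\tau\|\dot\Phi\|_2,\qquad|\hat B-B|(P,\Phi)\le\tau\|\Phi\|_2 \tag{A.3}
$$
for all frames and all listed weights. Part (a) follows from (2.2).

For (b), write $b\in\mathcal R$ as $Pe$, where the first column of $P$ is $\beta_0$. Then $|e_2|=d(b,\beta_0)$, and (2.1) gives $A=\int g_0^T\dot\Phi$ and $B=0$. By (2.4) and (A.3),
$$
|e_2|\,(|A|-2\tau\|\dot\Phi\|_2)\le2\tau\|\Phi\|_2.
$$
If $|A|\ge4\tau|\Phi|_\delta$, it follows that $|e_2|\le4\tau\|\Phi\|_2/|A|\le\delta$. ∎

**Proof of Corollary 1.** For large $n$ the list is admissible and $\tau^2\asymp p\log n/n$. The splines of all levels span a dense subspace of $H_0^1(-1,1)$. Hence a nonconstant $g_0$ has $\int g_0^T\dot\Phi\ne0$ for one fixed spline. Theorem 1(b) then applies with $\delta=C\tau$.

At a jump, some spline of each sufficiently high level $j$ has value at least $1/4$. For that spline and a suitable coordinate,
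$$
\Big|\int g_0^T\dot\Phi\Big|\ge c,\qquad|\Phi|_{2^{-j}}\le C2^{j/2}.
$$
Take $\delta=2^{-j}$ to be a large multiple of $\tau^2$. ∎

**Proof of Theorem 2.** The stated submodel satisfies (C1) and (C2) for large $L$. Let $\delta<r_{\mathcal G}(600n)$. Since $V_n\le V_{600n}$, there is a finitely supported prior with
$$
nE\omega_\delta^2(\bar g_n)<p/600. \tag{A.4}
$$
Draw $g$ from this prior. Independently, draw $v$ uniformly from $\{\pm(p-1)^{-1/2}\}^{p-1}$, and take as index
$$
\beta_v=(c_0,\ \delta v^T/2)^T,\qquad c_0=(1-\delta^2/4)^{1/2}.
$$
Write $X_i=(S_i,\tilde X_i^T)^T$ and $W_i=v^T\tilde X_i$. The index values are $U_i=c_0S_i+\delta W_i/2$.

The law of $T=(Y_i,Z_i,S_i)_{i\le n}$ does not depend on $v$. Compare the law of the data given $v$ with the law under which $T$ has this distribution and the $\tilde X_i$ are independent standard normal vectors, independent of $T$. The Kullback–Leibler divergence is the mutual information $\mathsf I(W_1,\dots,W_n;T)$. This quantity therefore bounds $\mathsf I(v;\text{data})$.

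Let $\mathcal F_i$ be generated by all the $S_l$ and $Z_l$, and by $(W_l,Y_l)_{l\ne i}$. The $W_i$ are independent, and $W_i$ is independent of $\mathcal F_i$. The chain rule gives
$$
\mathsf I(v;\text{data})\le\sum_i\mathsf I\big(W_i;T,(W_l)_{l\ne i}\big)=\sum_i\mathsf I(W_i;Y_i\mid\mathcal F_i).
$$
Given $\mathcal F_i$ and $W_i$, the response $Y_i=\pm2$ has mean $Z_i^T\hat g(U_i)$. Here $\hat g$ is the posterior mean from $(U_l,Z_l,Y_l)_{l\ne i}$, and it is independent of $(S_i,W_i,Z_i)$.

Two laws on $\{-2,2\}$ with means $\mu,\mu'\in[-1,1]$ have divergence at most $(\mu-\mu')^2/3$. Also, $c_0S_i$ has density at most one. Thus (A.1) gives
$$
\mathsf I(W_i;Y_i\mid\mathcal F_i)\le\tfrac13E\|\hat g(c_0S_i+\delta W_i/2)-\hat g(c_0S_i)\|^2\le\tfrac32E\omega_\delta^2(\hat g).
$$
By Lemma 3(a) and (A.4),
$$
\mathsf I(v;\text{data})\le p/400\le(p-1)/200.
$$

Let $t_k$ be the total variation distance between the laws of the data given the two values of $v_k$. Pinsker's inequality and the independence of the $v_k$ give
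$$
\sum_kt_k^2/2\le\sum_k\mathsf I(v_k;\text{data})\le(p-1)/200.
$$
So the average of the $t_k$ is at most $0.1$. Any estimator of $v$ therefore errs in an expected fraction at least $0.45$ of the coordinates. With probability greater than $1/3$, it errs in at least a tenth of them.

If $v$ and $v'$ differ in at least a tenth of their coordinates, then
$$
d(\beta_v,\beta_{v'})\ge(\sqrt3/2)\|\beta_v-\beta_{v'}\|\ge(\sqrt3/2)\sqrt{0.1}\,\delta>\delta/4.
$$
Given $\hat\beta$, estimate $v$ by choosing the nearest $\beta_v$. The triangle inequality gives $\Pr\{d(\hat\beta,\beta_v)>\delta/8\}>1/3$. Now let $\delta\uparrow r_{\mathcal G}(600n)$. ∎

**Proof of Theorem 3.** Take $\gamma=2L+16/\alpha+2$. Part (a) follows from Theorem 1. For (b), we construct a list of at most $\lceil n^{16/\alpha+1}\rceil$ weights for each class, and take the union over classes.

Fix $\mathcal G$, and put $\nu=n/\log^6n$ and $\delta=r_{\mathcal G}(\nu)$. We may assume $\delta<1$. Then $\delta>0$ and, by continuity,
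$$
V:=V_\nu(\delta)\ge p/\nu. \tag{A.5}
$$
Since $V\le8$, we have $N\ge1$ and $\tau^2\le Cp\log n/n$ for large $n$.

Let $\mathsf P_h$ be the following law of a triple $(U,Z,Y)$. The variables $U$ and $Z$ are independent and uniform on $[-1,1]$ and on the coordinate vectors. The response $Y=\pm1$ has conditional mean $Z^Th(U)$.

*Step 1: removing the unknown design.* For each net vector $\beta$, fix a frame $P$ with first column $\beta$. Divide $Q$ into $T=\lceil n^{2/3}\rceil$ equal strips of the form $I\times[-1,1]$. Put
$$
k=\lceil L^4\log n\rceil,\qquad m=\lfloor c_1n/(k+1)\rfloor,\qquad\kappa=c_2/\log^2n,
$$
where $c_1,c_2$ are small constants.

Repeat the following operation $m$ times. Choose a strip uniformly at random. From the first half of the sample, take the next $k+1$ unused observations with $P^TX$ in that strip, and label them $0,\dots,k$. Let $Y_0^\circ$ be $Y_0$ clipped to $[-3L\log n,3L\log n]$, and set
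$$
F=L^{-2}\sum_{t=0}^k\Big\{\prod_{i=1}^t(I_q-L^{-2}Z_iZ_i^T)\Big\}Z_0Y_0^\circ.
$$
Each matrix factor has operator norm at most one, so $\kappa\|F\|\le1/2$ for small $c_2$. Output the triple consisting of $\beta^TX_0$, an independent uniform coordinate vector $Z^*$, and a sign with mean $\kappa Z^{*T}F$. Call the resulting sample $O$. If a strip runs out of observations, use the empty list.

We claim that, when $g_0\in\mathcal G$ and $\beta=\bar\beta_0$, the law of $O$ is within $o(1)$ of $\mathsf P_{\kappa g_0}^m$ in total variation, uniformly over the model.

By (C1), every strip has probability at least $c/T$. Chernoff's bound shows that, with probability $1-o(1)$, every strip contains at least $cn/T$ observations and is chosen at most $2m/T$ times. For small $c_1$, no strip then runs out. We may therefore suppose that each strip has an infinite independent supply, so that the output triples are independent and identically distributed.

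The density of the first output coordinate is $\{1+O(1/T)\}/2$. Let $\Sigma$ be the conditional mean of $ZZ^T$ on a strip. Its eigenvalues lie in $[L^{-2},L^2]$, so
$$
L^{-2}\sum_{t=0}^k(I_q-L^{-2}\Sigma)^t=\Sigma^{-1}+O(1/n).
$$
The conditional mean of $ZZ^T$, given the strip and $\beta^TX=u$, is $\Sigma+O(1/T)$. Clipping changes the conditional mean of $Y$ by $O(n^{-3})$.

It remains to control the difference between $\beta$ and $\beta_0$. Suppose that $\sigma=d(\beta,\beta_0)>0$, and write $\beta_0=(1-\sigma^2)^{1/2}\beta+\sigma a$, where $a\perp\beta$ is a unit vector. Then $\sigma\le\eta$, and $(\beta^TX,\beta_0^TX)$ has density at most $L/\sigma$. When $|\beta^TX|\le1$ and $|a^TX|\le n^2$, its two coordinates differ by at most $2n^2\sigma\le n^{-L}$. By Markov's inequality and (C4),
$$
E\big[\|g_0(\beta_0^TX)-g_0(\beta^TX)\|\,1\{|\beta^TX|\le1\}\big]\le Cn^{-2}+C\sigma^{-1}(n^2\sigma)n^{-4}\le Cn^{-2}.
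$$
Consequently
$$
E(F\mid\beta^TX_0=u)=g_0(u)+O(1/T)+\Delta(u),
$$
where $\Delta$ is bounded and $\int\|\Delta\|\le Cn^{-2}$. The squared Hellinger distance between the law of one triple and $\mathsf P_{\kappa g_0}$ is thus $O(T^{-2}+n^{-2})$. Multiplying by $m$ proves the claim.

*Step 2: a rule that finds a good function with probability at least $1/n$.* Consider the measurable rules $\hat\Phi$ that map $m$ triples into the ball of radius $3$ in $\mathbb H$. Define
$$
G(\hat\Phi,g)=E\{2\langle g,\hat\Phi\rangle-|\hat\Phi|_\delta^2\},
$$
with the expectation taken under $\mathsf P_{\kappa g/4}^m$.

For a finitely supported prior, (A.2) shows that the average of $G$ is maximized by the Riesz representer of the posterior mean $\hat g$. This representer has norm at most $\sqrt8$, and the maximum is $E\omega_\delta^2(\hat g)$. For large $n$ we have $\kappa^2m/(64q)\ge\nu$. By Lemma 3(b) and (A.5), the maximum is at least $V-8e^{-m/6}\ge V/2$.

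The rules form a weakly compact convex subset of $L^2(\mathsf P_0^m;\mathbb H)$. The average of $G$ is affine in the prior. It is concave and continuous in the rule, and hence weakly upper semicontinuous. Under these conditions the Kneser–Fan minimax theorem [22] allows the maximum over rules and the infimum over priors to be exchanged. So one rule satisfies
$$
G(\hat\Phi,g)\ge V/2\qquad\text{for every }g\in\mathcal G.
$$
Let
$$
\mathcal A_g=\{\langle g,\hat\Phi\rangle>\tfrac12V^{1/2}|\hat\Phi|_\delta\}.
$$
The integrand in $G$ is at most $V/4$ outside $\mathcal A_g$, and at most $8$ everywhere. Therefore, for large $n$,
$$
\mathsf P_{\kappa g/4}^m(\mathcal A_g)\ge V/32\ge1/n. \tag{A.6}
$$

*Step 3: raising the probability of success.* Form a noisy copy $O'$ of $O$. Independently, keep each triple with probability $1/4$, and otherwise replace it by a draw from the known law $\mathsf P_0$.

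Suppose that $O\sim\mathsf P_{\kappa g}^m$. Then $O'\sim\mathsf P_{\kappa g/4}^m$. The conditional law of each new triple is at least $\frac34\mathsf P_0\ge\frac12\mathsf P_{\kappa g/4}$. Lemma 4 and (A.6) give $E\{-\log\Pr(O'\in\mathcal A_g\mid O)\}\le2\log n$. By Markov's inequality,
$$
\Pr(O'\in\mathcal A_g\mid O)\ge n^{-16/\alpha}
$$
with probability at least $1-\alpha/8$.

Generate $\lceil n^{16/\alpha+1}\rceil$ conditionally independent noisy copies, and apply the rule to each. By Step 1, at $\beta=\bar\beta_0$ at least one copy belongs to $\mathcal A_{g_0}$ with probability at least $1-\alpha/8-o(1)$.

*Step 4: forming the weights.* Normalize each nonzero output so that $|\hat\Phi|_\delta=1$. Let $\Phi$ be the convolution of $\zeta\hat\Phi$ with a fixed smooth symmetric density on $[-1,1]$, rescaled to $[-n^{-L},n^{-L}]$. Put $\Phi$ in the list if it is a weight. We have
$$
|\Phi|_\delta\le C,\qquad\|\ddot\Phi\|_\infty\le Cn^{3L/2}.
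$$
For a copy in $\mathcal A_{g_0}$, condition (C4) gives
$$
\int g_0^T\dot\Phi\ge V^{1/2}/2-Cn^{-4}\ge V^{1/2}/4.
$$
In particular $\|\dot\Phi\|_2\ge cn^{-1/2}$, so this $\Phi$ is a weight. By (A.5), $V/\tau^2\ge c\log^5n$. Hence $\int g_0^T\dot\Phi\ge4\tau|\Phi|_\delta$ for large $n$, and Theorem 1 completes the proof. ∎

**Proof of Theorem 4.** Take a compactly supported $C^2$ orthonormal wavelet basis. Let $\theta_j(g)$ be the vector of coefficients at level $j\ge0$, with the scaling functions counted at level zero. We use the characterization [17]
$$
\|h\|_2^2+\|\dot h\|_2^2\asymp\sum_j4^j\|\theta_j(h)\|^2.
$$
Minimizing $\|g-h\|_2^2+\delta^2(\|h\|_2^2+\|\dot h\|_2^2)$ coefficient by coefficient gives
$$
\omega_\delta^2(g)+\delta^2\|g\|_2^2\asymp\sum_j\min(1,2^j\delta)^2\|\theta_j(g)\|^2. \tag{A.7}
$$
If $g$ vanishes outside $[-1/2,1/2]$, then (A.1) gives
$$
2\delta^2\|g\|_2^2=\delta^2\|g(\cdot+1)-g\|_2^2\le5\omega_\delta^2(g).
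$$
So the second term on the left of (A.7) may be omitted, both for members of $\mathcal H_s$ and for posterior means.

For $k=2^j$, put $e_k=\min(\nu k^{-2s},\nu^2k^{-4s-1})$. We show that
$$
c\max_k\min(1,k\delta)^2e_k\le\nu V_\nu(\delta)\le C\sum_k\min(1,k\delta)^2e_k, \tag{A.8}
$$
where $k$ runs over powers of two.

For $g\in\mathcal H_s$, (A.7) gives $\|\theta_i\|\le C2^{-is}$. At $\delta=2^{-j}$, the levels with $|i-j|>j_1$ then contribute at most
$$
Ck^{-2s}\{4^{-j_1s}+4^{-j_1(1-s)}\}
$$
to (A.7). Fix $j_1$ large. The vector $\theta$ of coefficients at levels $|i-j|\le j_1$ then satisfies $\|\theta\|^2\ge ck^{-2s}$. Only $Ck$ of the corresponding wavelets meet $[-1/2,1/2]$.

Let $y$ be the vector of their empirical coefficients in (3.2). Under any prior, for $0\le t\le1$,
$$
E\|E(\theta\mid\xi)\|^2\ge E(2t\,y^T\theta-t^2\|y\|^2)\ge ctk^{-2s}-Ct^2k/\nu.
$$
Optimizing over $t$ gives the lower bound $ce_k/\nu$. With (A.7), this proves the first inequality in (A.8).

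For the second, give each wavelet supported in $[-1/2,1/2]$ an independent coefficient $\pm t_j$, where $t_j=c2^{-j(s+1/2)}$ and the signs are equally likely. For small $c$ and large $M$, every such series belongs to $\mathcal H_s$, by (A.7). Given the empirical coefficient $y$, the posterior mean of a coefficient is $t_j\tanh(\nu t_jy)$. Its second moment is at most $2\min(t_j^2,\nu t_j^4)$. Summing by (A.7) proves the second inequality.

For $s\ne1/4$, the terms in (A.8) first increase and then decrease geometrically. If $s<1/4$, the largest occurs at $k\asymp\delta^{-1}$. If $s>1/4$, it occurs at $k\asymp\min(\delta^{-1},\nu^{1/(2s+1)})$. Hence
$$
\nu V_\nu(\delta)\asymp
\begin{cases}
\min(\nu\delta^{2s},\ \nu^{3/(2s+1)}\delta^2),&s>1/4,\\
\min(\nu\delta^{2s},\ \nu^2\delta^{4s+1}),&s<1/4.
\end{cases}
$$
For $s=1/4$ the same bounds hold, except that the second entry of the upper bound gains a factor $\log(e/\delta)$. Solving $\nu V_\nu(\delta)\ge p$ gives the theorem. ∎

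**Proof of Theorem 5.** We first bound $V_\nu$ from above. For $\delta\le1/J$, replace each jump by a linear ramp of width $\delta/2$, and use the result as $h$ in (3.1). This gives
$$
V_\nu(\delta)\le\omega_\delta^2(g)\le3Ja^2\delta. \tag{A.9}
$$

Next fix the successive values of the step function, taking them increasing if $Ja\le1$. Put $\ell=1/(2\nu a^2)$. Let the jump locations $T_l$ be independent and uniform on the intervals of length $\ell$ that start at $-1/2+(l-1)/J$.

The likelihood factorizes over these intervals. Let $\Lambda_l$ be its $l$th factor, and let $\pi_l=\Lambda_l/\int\Lambda_l$ be the posterior density of $T_l$. By Jensen's inequality,
$$
E\int\pi_l^2=E\pi_l(T_l)\le\ell^{-2}\int E\frac{\Lambda_l(T_l)}{\Lambda_l(t)}\,dt\le\ell^{-1}e^{\nu a^2\ell}\le2/\ell.
$$
The derivative of $\bar g_\nu$ is $\sum_l\pm a\pi_l$, and the summands have disjoint supports. Taking $h=\bar g_\nu$ in (3.1) gives $V_\nu(\delta)\le4\nu Ja^4\delta^2$. Together with (A.9), this proves $r_{\mathcal S_{J,a}}(\nu)\ge c\rho$.

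For the reverse bound, put $w_0=C_0\log\nu/(\nu a^2)$ with $C_0$ large. Let $w=\max(\delta,w_0)$, and suppose that $w\le1/(4J)$. Consider the tent functions
$$
\Phi_i(u)=(1-|u/w-i|)_+
$$
whose supports meet $[-1/2,1/2]$. Put $c_i=\int g\dot\Phi_i$ and $\hat c_i=\int\dot\Phi_i\,d\xi$.

Each tent is positive at no more than one jump, and at most $2J$ of the $c_i$ are nonzero. Every jump has a tent with $|c_i|\ge a/2$. Each $\hat c_i$ has variance $2/(\nu w)$, so with probability at least $7/8$ all the errors $|\hat c_i-c_i|$ are less than $a/4$. Define
$$
\hat\Phi=\sum_i\operatorname{sign}(\hat c_i)\,1\{|\hat c_i|>a/4\}\,\Phi_i,
$$
and replace it by zero if more than $2J$ terms are retained.

On the preceding event, $\langle g,\hat\Phi\rangle\ge Ja/2$. In all cases,
$$
\langle g,\hat\Phi\rangle\ge-Ja,\qquad|\hat\Phi|_\delta^2\le CJ(w^{-1}+w\delta^{-2}).
$$
Under any prior, therefore, $E\langle\bar g_\nu,\hat\Phi\rangle=E\langle g,\hat\Phi\rangle\ge Ja/4$. By (A.2) and the Cauchy–Schwarz inequality,
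$$
V_\nu(\delta)\ge cJa^2\min(\delta,\delta^2/w_0).
$$
This is at least $p/\nu$ for $\delta=C\rho(\log\nu)^{1/2}$. For large $C'$, this choice satisfies $w\le1/(4J)$.

If $g$ is known, use the exact $c_i$ and $w=\delta$. This gives $\omega_\delta^2(g)\ge cJa^2\delta$ for $\delta\le1/(4J)$. With (A.9), it proves the last assertion. ∎

## Appendix B: Proofs of lemmas

**Proof of Lemma 1.** Write $D=D_P$ and $\mu(x)=f_P(x)E(ZY\mid P^TX=x)$. Then $\|\mu\|\le C$ and $I_P(\Psi)=\int\Psi^TD^{-1}\mu$.

The Lipschitz condition and the moment bounds for sums of bounded independent variables give, uniformly on $Q$,
$$
E\|\hat D-D\|^4\le C/N,\qquad\|E\tilde D-D\|\le CN^{-1/2},\qquad E\|\tilde D\|^2\le C. \tag{B.1}
$$
Clipping does not increase the first error, because it is the projection onto a convex set that contains $D(x)$.

Given the first two parts of the batch, $\hat I_P(\Psi)$ has mean $\int\Psi^TH\mu$. Its conditional variance is at most $CN^{-1}\int\|\Psi\|^2\|H\|^2$, which has expectation at most $C\|\Psi\|_2^2/N$. For the conditional mean, use the identity
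$$
\begin{aligned}
D^{-1}-H={}&\hat D^{-1}(\hat D-D)D^{-1}(\hat D-D)\hat D^{-1}\\
&+\hat D^{-1}(E\tilde D-D)\hat D^{-1}+\hat D^{-1}(\tilde D-E\tilde D)\hat D^{-1}.
\end{aligned}
$$
Multiply by $\Psi^T$ on the left and by $\mu$ on the right, and integrate. By (B.1) and Minkowski's inequality, the first two terms have second moments at most $C(\int\|\Psi\|)^2/N\le C\|\Psi\|_2^2/N$.

Given $\hat D$, the third term is a centred average of $N$ independent variables. Before centring, the $i$th variable is bounded by $C$ times the average of $\|\Psi\|$ over the cell containing $P^TX_i$. By Jensen's inequality and $f_P\le L$, the variance of the average is at most $C\|\Psi\|_2^2/N$. ∎

**Proof of Lemma 2.** Put $\epsilon=\|P-P'\|$, so that $E\|P^TX-P'^TX\|\le2L\epsilon$. For $t\le1$, let $\varrho_t$ be a probability density on the disc of radius $t$, with Lipschitz constant $Ct^{-3}$. Since
$$
(D_P*\varrho_t)(x)=E\{ZZ^T\varrho_t(x-P^TX)\},
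$$
we have $\|D_P-D_{P'}\|\le C(t+\epsilon t^{-3})$ on $Q$. Take $t=\epsilon^{1/4}$.

The function $\Psi$ is bounded by $\ell$. Hence $D_P^{-1}\Psi$ and $D_{P'}^{-1}\Psi$, extended by zero, are $C\ell$-Lipschitz and differ by at most $C\ell\epsilon^{1/4}$. The claim follows from the definition of $I_P$ and the bound $E(\|ZY\|\mid X)\le C$. ∎

**Proof of Lemma 3.** Choose an $\omega_\delta$-orthonormal basis of the span of the support of the prior, modulo constants. It is enough to compare the Bayes risks, under squared error, for each coordinate of $g$. The risk of a statistic depends only on its first two moments under each $g$.

(a) A square integrable function of one triple has the form $f=f_0(U,Z)+Yf_1(U,Z)$. By (C3),
$$
E_gf=Ef_0+\int_{-1}^1h^Tg,
$$
where, with $\phi$ the standard normal density,
$$
h(u)=
\begin{cases}
\phi(u)E\{f_1(u,Z)Z\},&|u|\le1/2,\\
2E\{f_1(U,Z)Z\,1(\pm U>1/2)\},&1/2<\pm u\le1.
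\end{cases}
$$
The Cauchy–Schwarz inequality gives $\|h\|_2^2\le Ef_1^2$. Also $\operatorname{var}_gf\ge3Ef_1^2$, because $\operatorname{var}_g(Y\mid U,Z)\ge3$.

Let $\xi$ follow (3.2) with $\nu=1$. The linear map
$$
f\mapsto Ef_0+\int h^Td\xi
$$
does not depend on $g$. Under every $g$, it preserves means and is a contraction in $L^2$. Its $m$th tensor power has the same properties on finite sums of product functions. Such sums are dense in $L^2$ of the prior mixture.

Thus $m$ independent copies of $\xi$ give a Bayes risk no larger than that from $m$ triples. Their average is sufficient and follows (3.2) with $\nu=m$.

(b) First let the number of triples be Poisson with mean $m/2$. Put $\lambda=m/(4q)$, so that $\nu=\kappa^2\lambda$. For bounded $h:[-1,1]\to R^q$, define
$$
\mathcal E(h)=\exp\Big\{\int h^Td\xi-\frac{\|h\|_2^2}{2\nu}\Big\},\qquad
\mathcal E'(h)=\prod_i\Big\{1+\frac{Y_iZ_i^Th(U_i)}{\kappa\lambda}\Big\}.
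$$
We use the Gaussian moment generating function, the Poisson product formula and $Y_i^2=1$. Under every $g$, both statistics have mean $\exp(\int h^Tg)$, and
$$
E_g\{\mathcal E(h_1)\mathcal E(h_2)\}=E_g\{\mathcal E'(h_1)\mathcal E'(h_2)\}
=\exp\Big\{\int(h_1+h_2)^Tg+\frac1\nu\int h_1^Th_2\Big\}.
$$
Corresponding linear combinations therefore have equal risks.

The white noise posterior mean is a bounded function of the finitely many variables $\int g^Td\xi$, with $g$ in the support of the prior. Exponentials of linear functions span a dense subspace of $L^2$ of a finite Gaussian mixture. Hence the Bayes risk in the Poisson experiment is no larger than that in white noise.

Finally, $E\omega_\delta^2(\hat g)$ is nondecreasing in the sample size and is at most $8$. The Poisson sample size exceeds $m$ with probability at most $e^{-m/6}$. This proves (b). ∎

**Proof of Lemma 4.** We show that every $f$ that is bounded above and away from zero satisfies
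$$
E\log E\{f(O')\mid O\}\ge2\log E\sqrt{f(O')}. \tag{B.2}
$$
The lemma follows on taking $f=1_{\mathcal A}+\epsilon$ and letting $\epsilon\downarrow0$.

Let $m=1$, and normalize $Ef=1$. The conditional law of $O'$ is the average of its marginal law and a kernel with that same marginal. By Jensen's inequality, the left side of (B.2) is at least $E\log\{(1+f)/2\}$. For $x>0$,
$$
\log\frac{1+x}2\ge2(\sqrt x-1)-\frac{x-1}2.
$$
Indeed, the two sides agree at $x=1$, and the derivative of their difference is
$$
\frac{(\sqrt x-1)(x-\sqrt x+2)}{2\sqrt x\,(1+x)}.
$$
Taking expectations gives the lower bound $2(E\sqrt f-1)\ge2\log E\sqrt f$.

For the induction step, put $F(o)=E\{f(O'_1,\dots,O'_{m-1},o)\mid O_1,\dots,O_{m-1}\}$, and let $\mu$ be the law of $O_m'$. By the case $m=1$, the left side of (B.2) is at least
$$
2E\log\int e^{\frac12\log F(o)}\,d\mu(o)\ge2\log\int e^{\frac12E\log F(o)}\,d\mu(o)\ge2\log E\sqrt f.
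$$
The first inequality is Jensen's inequality for the convex functional $h\mapsto\log\int e^h\,d\mu$. The second is the induction hypothesis. ∎
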